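# A short proof of He's additivity theorem for cross numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. He gave conditions under which the cross number invariants $\mathsf K_1$ and $\mathsf k$ are additive on $C_{p^\alpha}\oplus G$. We give one short, self-contained proof for both invariants, which needs neither of his two exchange arguments. For $\mathsf K_1$ it gives his theorem at full strength, under a weaker hypothesis. For $\mathsf k$ it gives everything that his argument establishes. His printed hypothesis for $\mathsf k$ is more generous, because of a slip in one inequality. We locate the slip and recover part, but not all, of the missing range.

## 1. Introduction

A *sequence* over a finite abelian group is a finite indexed family of nonzero elements. Terms with different indices count as different, so we use set notation for subsequences. The sum of $S$ is written $\sigma(S)$, and its *cross number* is
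$$\mathsf k(S)=\sum_{g\in S}\frac1{\operatorname{ord}(g)}.$$

A sequence is *zero-sum* if its sum is $0$; this includes the empty sequence. It is *zero-sum free* if it has no nonempty zero-sum subsequence. A zero-sum sequence has *unique factorization* if it has exactly one partition into minimal nonempty zero-sum subsequences.

Let $\mathsf k(G)$ be the largest cross number of a zero-sum free sequence over $G$, and let $\mathsf K_1(G)$ be the largest cross number of a sequence with unique factorization. The conjectures of Krause–Zahlten [8] and Gao–Wang [2] predict that both invariants are additive over direct sums.

Throughout, $G$ is a finite abelian group of exponent $n$, $p$ is a prime not dividing $n$, and
$$P=C_{p^\alpha}\quad(\alpha\ge1),\qquad s(n)=\sum_{d\mid n}\frac1d .$$

### Known results

He [5] states two main theorems. We use the numbering of the arXiv version.

* **[5, Theorem 10].** If $s(n)\le (p^2+2p-2)/p^2$, then $\mathsf K_1(P\oplus G)=\mathsf K_1(P)+\mathsf K_1(G)$.
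* **[5, Theorem 7].** If $s(n)\le p/(p-1)$, then $\mathsf k(P\oplus G)=\mathsf k(P)+\mathsf k(G)$.

Earlier, Kriz [7] proved the first equality when $G$ is an elementary $q$-group. Later, Kim [6] proved the second when $G$ is any $q$-group. Kim also extended He's method for $\mathsf k$ to $p$-groups of rank two, under a stronger hypothesis on $s(n)$. I know of no other proof of He's theorems.

### What is new

**Theorem 1.**

(a) *If $(s(n)-1)\,\mathsf K_1(P)\le 2/p$, then $\mathsf K_1(P\oplus G)=\mathsf K_1(P)+\mathsf K_1(G)$.*

(b) *If $(s(n)-1)\,\mathsf k(P)\le 1/p$, then $\mathsf k(P\oplus G)=\mathsf k(P)+\mathsf k(G)$.*

The proof also gives the known values
$$\mathsf K_1(P)=\frac{p}{p-1}(1-p^{-\alpha}),\qquad \mathsf k(P)=1-p^{-\alpha}.$$
The hypothesis of [5, Theorem 10] says that $s(n)-1\le 2(p-1)/p^2$. Since $\mathsf K_1(P)<p/(p-1)$, part (a) contains that theorem in full.

He's proof has four steps:

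1. Merge terms of an extremal sequence to bound the number of terms of each order.
2. Use an exchange argument to force $p-1$ terms of every order $p^a$.
3. For $\mathsf K_1$, use a second and more delicate exchange argument to raise $p-1$ to $p$.
4. Project to $G$.

We keep the ideas of steps 1 and 4, with direct proofs, and remove both exchange arguments. Step 3 disappears because the projection works as soon as the terms in a subgroup have every element of that subgroup as a subsum (Lemma 3). They need not be extremal or have sum zero. Step 2 disappears because we stop at the first order with too few terms and count what remains, using He's numerical estimate. The two invariants are handled together, and no outside result is used.

### What is not proved

For $\alpha=1$, part (b) is exactly [5, Theorem 7]. For $\alpha\ge2$ it omits the range
$$\frac1{p-p^{1-\alpha}}<s(n)-1\le\frac1{p-1}. \tag{1}$$
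The proof in [5] also fails in precisely this range, as Section 3 shows. Section 4 strengthens Theorem 1 and recovers part of the range. **I do not prove [5, Theorem 7] throughout (1)**, and I know of neither a valid proof nor a counterexample there.

The whole proof of Theorem 1 is in Section 2.

## 2. Proof of Theorem 1

### Admissible sequences

Call a sequence *closed* if the intersection of any two zero-sum subsequences is zero-sum. A closed sequence contains each element $g$ at most $\operatorname{ord}(g)$ times, so the maxima below exist.

The invariant $\mathsf K_1$ is the largest cross number of a closed sequence. This criterion goes back to Narkiewicz [9] (see also [5, Lemma 14]); here is a proof.

If $S$ has unique factorization, then every zero-sum subsequence is a union of factors, as one sees by factoring it and its complement. So $S$ is closed.

Conversely, let $S$ be closed. Its minimal zero-sum subsequences $U_1,\dots,U_t$ are then pairwise disjoint. If $\sigma(S)=0$, they form its only factorization. Otherwise append the term $z=-\sigma(S)$. In any factorization of the longer sequence, the factors avoiding $z$ are among the $U_i$. Every $U_i$ occurs, since an omitted one would lie properly inside the factor containing $z$. So the longer sequence has unique factorization, and its cross number exceeds $\mathsf k(S)$.

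From now on we treat the following two cases together.

| $\kappa$ | *admissible* means | $m$ | $\varepsilon=m-(p-2)$ |
|---|---|---|---|
| $\mathsf k$ | zero-sum free | $p-1$ | $1$ |
| $\mathsf K_1$ | closed | $p$ | $2$ |

In both cases $\kappa$ is the largest cross number of an admissible sequence.

Admissibility is preserved by deleting terms. It is also preserved by *merging*, which replaces a subsequence $U$ of nonzero sum by the single term $\sigma(U)$. Indeed, the new zero-sum subsequences correspond to the old ones that contain all or none of $U$.

The union of an admissible sequence over $P$ and one over $G$ is admissible over $P\oplus G$. Hence
$$\kappa(P\oplus G)\ge\kappa(P)+\kappa(G),$$
and only the reverse inequality needs proof. Write $P_a$ for the subgroup of $P$ of order $p^a$.

### Three lemmas

**Lemma 1.** *If a sequence over $P_b$ has at least $p-1$ terms of each order $p,\dots,p^b$, then every element of $P_b$ is the sum of a possibly empty subsequence.*

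*Proof.* If $\emptyset\ne X\subsetneq C_p$ and $g\neq0$, then $X\cup(X+g)$ is larger than $X$. So the subsums of any $p-1$ nonzero elements cover $C_p$. Apply this to $P_b/P_{b-1}$ and induct on $b$. ∎

**Lemma 2.** *Let $p\mid\ell$, and let $T$ be an admissible sequence over $P\oplus G$ with $m+1$ terms, all killed by $\ell$. Then some $U\subseteq T$ with $|U|\le p$ has a nonzero sum killed by $\ell/p$.*

*Proof.* Multiplication by $\ell/p$ maps the terms of $T$ into $P_1$. If it kills a term, let $U$ consist of that term.

Otherwise fix $x\in T$. For each set $Y$ of $p-1$ other terms, Lemma 1 gives a set $U_Y$ with
$$x\in U_Y\subseteq Y\cup\{x\},\qquad (\ell/p)\,\sigma(U_Y)=0 .$$
In the case $\kappa=\mathsf k$, the sum $\sigma(U_Y)$ is nonzero. In the case $\kappa=\mathsf K_1$ we have $|T|=p+1$, so the intersection of all the $U_Y$ is $\{x\}$. Since $T$ is closed and $x\ne0$, they cannot all be zero-sum. ∎

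**Lemma 3.** *Let $T$ be an admissible sequence over $P_b\oplus G$, and let $A$ consist of its terms in $P_b$. If the subsums of $A$ cover $P_b$, then $\mathsf k(T)\le\kappa(P_b)+\kappa(G)$.*

*Proof.* Let $B=T\setminus A$ and let $\pi$ be the projection to $G$. The terms of $\pi(B)$ are nonzero. We claim that $\pi(B)$ is admissible.

Suppose $U\subseteq B$ and $\pi(\sigma(U))=0$. By hypothesis there is $U'\subseteq A$ such that $U\cup U'$ is zero-sum. If $T$ is zero-sum free, this forces $U=\emptyset$. If $T$ is closed and $V,V'$ is another such pair, then $(U\cap V)\cup(U'\cap V')$ is zero-sum. Applying $\pi$ gives $\pi(\sigma(U\cap V))=0$. This proves the claim.

Projection does not increase orders, so
$$\mathsf k(T)\le\mathsf k(A)+\mathsf k(\pi(B))\le\kappa(P_b)+\kappa(G).\qquad∎$$

### The count

Following Girard [4] and He [5], let $S$ be a shortest admissible sequence over $P\oplus G$ with $\mathsf k(S)=\kappa(P\oplus G)$. Then
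$$S\text{ has at most }m\text{ terms of each order }\ell\text{ divisible by }p. \tag{2}$$
Otherwise Lemma 2 merges at most $p$ terms of order $\ell$ into one term of order at most $\ell/p$. At least two terms are used, since the order drops. This shortens $S$ without lowering its cross number, a contradiction.

Applied to the group $P_b$ alone, (2) gives the upper bound in
$$\kappa(P_b)=m\sum_{a=1}^b p^{-a}. \tag{3}$$
The lower bound comes from the standard examples [2, 8]. For each $1\le a\le b$, choose $e_a$ of order $p^a$. Form a block of $p-1$ copies of $e_a$, together with $(1-p)e_a$ if $\kappa=\mathsf K_1$.

Suppose a nonempty zero-sum subsequence has largest order $p^a$. Reduction modulo $P_{a-1}$ shows that it uses $p$ terms of block $a$. For $\kappa=\mathsf k$ this is impossible. For $\kappa=\mathsf K_1$ each block is zero-sum, so by induction the zero-sum subsequences are exactly the unions of blocks. Thus the example is admissible in both cases, which proves (3).

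Now let $b\in\{0,\dots,\alpha\}$ be maximal such that $S$ has at least $p-1$ terms of each order $p,\dots,p^b$. By Lemmas 1 and 3, the terms of $S$ in $P_b\oplus G$ contribute at most $\kappa(P_b)+\kappa(G)$ to $\mathsf k(S)$. If $b=\alpha$, we are done.

If $b<\alpha$, put
$$\Delta=\kappa(P)-\kappa(P_b)=m\sum_{a=b+1}^{\alpha}p^{-a}\le p^{-b}\kappa(P).$$
The remaining terms have orders $p^ad$ with $b<a\le\alpha$ and $d\mid n$. Each such order occurs at most $m$ times, and the order $p^{b+1}$ occurs at most $p-2=m-\varepsilon$ times. So these terms contribute at most $s(n)\Delta-\varepsilon p^{-b-1}$. Altogether,
$$\mathsf k(S)\le\kappa(P)+\kappa(G)+p^{-b}\Big((s(n)-1)\,\kappa(P)-\frac{\varepsilon}{p}\Big). \tag{4}$$
The last term is at most $0$ by hypothesis. This proves Theorem 1. ∎

## 3. The constant in He's Theorem 7

The proof of [5, Theorem 7] applies [5, Lemma 15] for every $a\in\{1,\dots,\alpha\}$. The proof of that lemma needs the following displayed quantity, written here in our notation, to be nonnegative:
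$$\sum_{t=a}^{\alpha}\frac{p-1}{p^t}-\Bigg(\frac{p-2}{p^a}+\sum_{1<d\,\mid\, p^{\alpha-a}n}\frac{p-1}{d\,p^a}\Bigg).$$
Summing over $d$ shows that it equals
$$\frac1{p^a}-(s(n)-1)\sum_{t=a}^{\alpha}\frac{p-1}{p^t}. \tag{5}$$

The next line of [5] asserts that $(p-1)(s(n)-1)\le1$ suffices. That accounts only for the summand $t=a$. For example, take $p=2$, $\alpha=2$, $a=1$ and $n=105$. Then $s(n)=64/35<2$, so He's hypothesis holds, but (5) equals $-17/140$.

For $a=1$, expression (5) is $1/p-(s(n)-1)\,\mathsf k(P)$. The condition that He's argument actually needs is therefore exactly the hypothesis of Theorem 1(b). His constant for $\mathsf K_1$ does account for the whole geometric series and is unaffected.

Under the printed hypothesis $s(n)\le p/(p-1)$, inequality (4) still gives
$$0\le \mathsf k(P\oplus G)-\mathsf k(P)-\mathsf k(G)<\frac1{p(p-1)}.$$

## 4. A strengthening

The same three lemmas allow us to remove one prime from $s(n)$. Merging terms in increasing order of their $q$-part is an idea from Kim [6]. The labels below are in the spirit of Chung's pebbling argument [1].

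**Theorem 2.** *Write $n=q^\beta n'$, where $q$ is a prime divisor of $n$ and $q\nmid n'$. With $\kappa$ and $\varepsilon$ as in Section 2, suppose that*
$$(s(n')-1)\,\kappa(P)\le\frac{\varepsilon}{p}\Big(1-\frac1q\Big).$$
*Then $\kappa(P\oplus G)=\kappa(P)+\kappa(G)$.*

*Proof.* Take $S$, $b$ and $\Delta$ as in Section 2. We may assume $b<\alpha$. We will merge and delete terms until the sequence lies in $P_b\oplus G$.

Each term carries a *label*, which is a multiple of its order. Its *weight* is the reciprocal of its label. Initially the label is the order, so the total weight is $\mathsf k(S)$.

For $a=\alpha,\alpha-1,\dots,b+1$ in turn, and for each $d\mid n'$, do the following.

1. List the terms with labels of the form $p^adq^j$ as $g_1,\dots,g_N$, so that their labels satisfy $\ell_1\mid\ell_2\mid\dots\mid\ell_N$.
2. For $i=m+1,\ m+1+p,\ m+1+2p,\dots$ with $i\le N$, apply Lemma 2 with $\ell=\ell_i$ to $m+1$ unused terms among $g_1,\dots,g_i$. Merge the resulting set $U$ and give the new term the label $\ell_i/p$. Enough unused terms exist because each earlier merge used at most $p$.
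3. Delete the unused terms of the list.

The term created at index $i$ has weight $p/\ell_i$. This is at least the total weight of those of $g_i,\dots,g_{i+p-1}$ that exist. So the weight lost from a list is at most the weight of its first $\min(m,N)$ terms, and hence at most $m/(p^ad)$.

No new label is a power of $p$. Indeed, by induction the only terms labelled $p^a$ are original terms. There are at most $m$ of these by (2), so $\ell_i\ne p^a$ whenever $i>m$.

It follows that in the list with $a=b+1$ and $d=1$, at most $m-\varepsilon$ labels equal $p^{b+1}$, and the others are at least $qp^{b+1}$. For this list the bound on the loss improves by $\varepsilon(1-1/q)p^{-b-1}$. The total loss is therefore at most
$$s(n')\Delta-\varepsilon(1-1/q)\,p^{-b-1}.$$

The final sequence is admissible and lies in $P_b\oplus G$. It still contains all terms of $S$ of orders $p,\dots,p^b$. Its weight is at most its cross number, which is at most $\kappa(P_b)+\kappa(G)$ by Lemmas 1 and 3. Hence
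$$\mathsf k(S)\le\kappa(P)+\kappa(G)+p^{-b}\Big((s(n')-1)\,\kappa(P)-\frac\varepsilon p\Big(1-\frac1q\Big)\Big)\le\kappa(P)+\kappa(G).\qquad∎$$

Taking $n'=1$ gives a statement with no numerical hypothesis.

**Corollary 1.** *For all primes $p\ne q$ and every finite abelian $q$-group $H$,*
$$\mathsf K_1(C_{p^\alpha}\oplus H)=\mathsf K_1(C_{p^\alpha})+\mathsf K_1(H),$$
*and the same holds for $\mathsf k$.*

For $\mathsf k$ this is due to Kim [6]. For $\mathsf K_1$ it extends the case of elementary $H$, due to Kriz [7], and the cases $p<q$ and $H=C_{q^\beta}\oplus C_q$, due to He [5].

Finally, here are cases in which [5, Theorem 7] holds with its printed constant.

**Corollary 2.** *Suppose $s(n)\le p/(p-1)$. Then $\mathsf k(P\oplus G)=\mathsf k(P)+\mathsf k(G)$ in each of the following cases:*

1. *$\alpha=1$, or $s(n)\le1+1/p$;*
2. *$n$ has a prime factor $q<p^2-p$;*
3. *$n$ has a prime factor $q\ge p+2$ with $s(n')\le q/(q-1)$, where $n'$ is as in Theorem 2.*

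*Proof.* Case 1 follows from Theorem 1(b). In the other cases, since $\mathsf k(P)<1$, Theorem 2 applies once we show that $s(n')-1\le (q-1)/(pq)$.

In case 2, the inequality $s(n)\ge(1+1/q)\,s(n')$ gives
$$0\le s(n')-1\le\frac{q+1-p}{(p-1)(q+1)}.$$
In particular $q\ge p-1$. The right side is at most $(q-1)/(pq)$ exactly when $p-1\le q(p^2-p-q)$. This holds because $p^2-p-q\ge1$.

In case 3, we have $pq\le q(q-2)<(q-1)^2$, so $s(n')-1\le 1/(q-1)<(q-1)/(pq)$. ∎

He's main application [5, Corollary 8] starts from Geroldinger's theorem [3] that $\mathsf k$ has its conjectured value on groups of prime power order. It then adjoins cyclic Sylow subgroups in decreasing order of the prime. Each step falls under case 1 or case 3, unless $p=2$, $q=3$ and $\alpha\ge2$. So that corollary holds as stated whenever the exponent of the group is not divisible by $12$.
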